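# Recoding Ordered Treatments When There Are Intensive Margin Compliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rose and Shem-Tov show that recoding an ordered treatment as an indicator identifies complier means and an average effect of any treatment, provided there are extensive margin compliers only (EMCO). This paper removes that assumption. For discrete, continuous or mixed doses, any recoding threshold, and any cap on the share of intensive margin compliers, I characterize the identified set for the doses and outcomes of those who cross the threshold. This yields explicit sharp bounds and, for finitely many doses, a necessary and sufficient condition for point identification. The formulas extend to adjacent values of a multi-valued instrument, and to distant values when positive doses are continuous. With discrete doses, the distant comparison is as hard as general linear programming.

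---

Instrumental variables studies often replace a dose, such as months of insurance or of prison, with an indicator for a positive dose. The resulting Wald ratio credits the whole reduced form to people who start treatment. It is biased for their average effect if the instrument also changes outcomes by raising the doses of people already treated (Angrist and Imbens, 1995; Marshall, 2016; Andresen and Huber, 2021).

Rose and Shem-Tov (2026), henceforth RS, rule out the second kind of response. Under their EMCO assumption, the recoded Wald ratio is the average effect for extensive margin compliers. Their Proposition 2 identifies these compliers' treated mean at each dose and their pooled untreated mean, and a linear program gives bounds on dose-specific effects that need not be sharp. The data may reject EMCO, however, and passing its tests does not establish it.

This paper determines what can be learned about the same parameters without EMCO. The share of intensive margin compliers may be anything up to a number $\varepsilon$, so that $\varepsilon=0$ is EMCO and $\varepsilon=1$ is the Local Average Treatment Effect (LATE) framework alone. The answer rests on an identified function $s(t)$, the largest share of people who can jump over dose $t$. Propositions 1–3 use it to give the identified set, sharp bounds on the effect of any treatment, and sharp bounds for each complier type.

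The same function shows when EMCO is needed. Proposition 4 characterizes the data for which the effect is point identified without it. Among data that pass the EMCO tests, EMCO follows from the LATE assumptions exactly when RS's condition for a single-index choice model holds. Propositions 5 and 6 treat instruments with more than two values.

The closest general results are those of Bai et al. (2024), who describe identified sets for effects within principal strata through linear systems over response types, and Semenova, Khandamiryan and Korobka (2026), who express the endpoints through the values of conditional programs. With finitely many doses, such programs define the same bounds as those below. The contribution here is to solve them explicitly and to allow arbitrary doses. Tan, Blanchet and Syrgkanis (2026) obtain closed forms within an ordered choice model, which I do not impose. Goff (2024) characterizes point identification that holds for all data a selection model can generate, whereas Proposition 4 concerns the data at hand.

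Several ingredients are borrowed. Bounding non-compliers by the overlap of two observed densities comes from work on testing instrument validity (Kwon and Roth, 2024; Miranda, 2026; see also Kaido and Ponomarev, 2025). Capping the share of an excluded type follows Noack (2021), and Semenova et al. (2026) also handle such a cap with a multiplier. Trimming is due to Horowitz and Manski (1995) and Lee (2009). The role of intermediate distributions in Proposition 5 resembles the obstructed shadows of Nutz, Stebegg and Tan (2017).

## 1 Setting and notation

Let $Z_i\in\{0,1\}$ be the instrument, $D_i(z)\ge0$ the potential doses, and $Y_i(d)\in\mathbb R$ the potential outcomes. We observe $Z_i$, $D_i=D_i(Z_i)$ and $Y_i=Y_i(D_i)$, with $\mathbb E|Y_i|<\infty$. The recoded treatment is $1(D_i>c)$ for a fixed $c\ge0$. RS study $c=0$.

Let $P_z$ be the distribution of $(D_i,Y_i)$ given $Z_i=z$. For a measure $\mu$ on dose-outcome pairs, $|\mu|$ is its mass, $\mu|_A$ is its restriction to $A$, and $\mu(D>t)$ is the mass it puts on doses above $t$. Measures are nonnegative.

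**Assumption 1 (LATE framework).**

(i) $\pi\equiv P_1(D>c)-P_0(D>c)>0$.

(ii) $(Y_i(\cdot),D_i(0),D_i(1))$ is independent of $Z_i$.

(iii) $D_i(1)\ge D_i(0)$.

Compliers have $D_i(1)>D_i(0)$, and everyone else is a *stayer*. Compliers with $D_i(0)\le c<D_i(1)$ are *crossers*, and their share is $\pi$. The remaining compliers are on the intensive margin.

**Assumption 2 (Limited intensive margin).** The population share of intensive margin compliers is at most $\varepsilon$.

Write $W_i(z)=(D_i(z),Y_i(D_i(z)))$. A *model* is a coupling of $P_0$ and $P_1$ in which almost every pair $((d,y),(d',y'))$ has either $d<d'$ or $(d,y)=(d',y')$. Under Assumption 1, the law of $(W_i(0),W_i(1))$ is a model. Conversely, every model arises this way: let $Y_i(t)$ equal $y$ for $t\le d$ and $y'$ for $t>d$, and draw $Z_i$ independently. A bound is sharp if it is the supremum or infimum over models satisfying Assumption 2.

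Let $\Gamma$ be the law of $(W_i(0),W_i(1))$ restricted to crossers. It has mass $\pi$ and marginals $\nu_0,\nu_1$, and it determines crossers' dose shares, means and effects. In particular,

$$\tau\equiv\mathbb E[Y_i(D_i(1))-Y_i(D_i(0))\mid D_i(0)\le c<D_i(1)]=\frac1\pi\Big(\int y\,d\nu_1-\int y\,d\nu_0\Big).$$

Let $M=P_0\wedge P_1$ be the measure whose density is the smaller of the two observed densities, and let $Q_z=P_z-M$. Define

$$s(t)=Q_1(D>t)-Q_0(D\ge t)=Q_0(D<t)-Q_1(D\le t),$$

$$\varepsilon_0=|Q_1|-\pi=Q_0(D>c)+Q_1(D\le c).$$

When $c=0$, RS's testable inequalities for EMCO amount to $\varepsilon_0=0$.

In any model, the stayers' law is dominated by both $P_0$ and $P_1$. It therefore equals $M-R$ for a measure $R\le M$, and compliers have law $Q_z+R$ under $Z_i=z$. Consequently,

$$\Pr(\text{intensive margin complier})=\varepsilon_0+|R|,\qquad \Pr(D_i(0)<t<D_i(1))=s(t)-R(D=t).\tag{1}$$

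The second identity subtracts compliers who start at or above $t$ from compliers who end above $t$. It implies $s\ge0$.

## 2 Complier distributions and bounds without EMCO

Let $\mathcal G$ consist of all couplings of measures $\nu_0$ on $\{D\le c\}$ and $\nu_1$ on $\{D>c\}$ that admit a decomposition

$$\nu_z=\alpha_z+\mu_z,\qquad \alpha_z\le Q_z,\qquad \mu_z\le M,\qquad |\nu_z|=\pi,\tag{2}$$

satisfying

$$\begin{aligned}\alpha_1(D>t)+\mu_1(D\ge t)&\le s(t)\quad\text{for all }t>c,\\ \alpha_0(D<t)+\mu_0(D\le t)&\le s(t)\quad\text{for all }t\le c,\end{aligned}\tag{3}$$

$$|\mu_0|+|\mu_1|\le\varepsilon-\varepsilon_0.\tag{4}$$

**Proposition 1.** *Let Assumption 1 hold. Some model satisfies Assumption 2 if and only if $\varepsilon\ge\varepsilon_0$. In that case, the identified set for $\Gamma$ is a subset of $\mathcal G$ that is dense in total variation. It equals $\mathcal G$ if $D_i$ is discrete.*

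To interpret (3), consider a dose $t>c$. A crosser who ends above $t$ jumps over it. A crosser who ends in the overlap at $t$ displaces a potential stayer, who must move higher. Both use up part of $s(t)$.

If $\varepsilon=0$, then (2) and (4) force $\nu_z=Q_z$. With $c=0$, this recovers RS's Proposition 2.

The next result solves the optimization over $\mathcal G$. For $\lambda\ge0$, let

$$\begin{aligned}H_1^\lambda(y)&=\inf_{t>c}\big\{s(t)+Q_1(Y>y,\ c<D\le t)+M(Y>y+\lambda,\ c<D<t)\big\},\\ H_0^\lambda(y)&=\inf_{t\le c}\big\{s(t)+Q_0(Y<y,\ t\le D\le c)+M(Y<y-\lambda,\ t<D\le c)\big\}.\end{aligned}$$

**Proposition 2.** *Let Assumptions 1 and 2 hold.*

*(i) The sharp upper bound on $\tau$ is*

$$\bar\tau(\varepsilon)=\frac1\pi\inf_{\lambda\ge0}\Big\{\lambda(\varepsilon-\varepsilon_0)+\int_{-\infty}^{\infty}\big[H_0^\lambda(y)+H_1^\lambda(y)-\pi\big]dy\Big\}.$$

*The sharp lower bound is minus the upper bound for $-Y_i$. Every value strictly between the bounds is attained. If $D_i$ is discrete, so are the bounds.*

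*(ii) Under the LATE assumptions alone ($\varepsilon=1$),*

$$\bar\tau=\frac1\pi\int_{-\infty}^{\infty}\big[H_0^0(y)+H_1^0(y)-\pi\big]dy.\tag{5}$$

*Moreover, $\nu_1(Y>y)\le H_1^0(y)$ and $\nu_0(Y<y)\le H_0^0(y)$ throughout $\mathcal G$, and one element of $\mathcal G$ attains both bounds at every $y$.*

In RS's setting, where $c=0$ and $D_i\in\{0,\dots,\bar D\}$, the formulas simplify. We have $s(0)=0$, so $\nu_0=Q_0|_{D=0}$ is identified and $H_0^\lambda(y)=\nu_0(Y<y)$. The infimum in $H_1^\lambda$ is a minimum over $t=1,\dots,\bar D$.

RS also unbundle $\tau$ by dose. Without EMCO, the size of each complier group is itself unknown. The next result covers every type $(D_i(0),D_i(1))=(a,b)$ with $a<b$, on either margin. Put

$$e=\varepsilon-\varepsilon_0,\qquad \ell=Q_0(D=a)-s(b)-Q_1(a<D<b).$$

Let $\Omega$ be the polytope of triples $(p,m_0,m_1)$ with $m_0+m_1\le e$ and

$$\begin{gathered}0\le m_0\le\min\{s(a),M(D=a)\},\qquad 0\le p-m_0\le Q_0(D=a),\\ 0\le m_1\le\min\{s(b),M(D=b)\},\qquad 0\le p-m_1\le Q_1(D=b),\end{gathered}$$

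$$\ell+m_0+m_1-\min\{M(a<D<b),\,e-m_0-m_1\}\ \le\ p\ \le\ \min_{a<t<b}s(t).\tag{6}$$

Let $\mathrm{top}_d(\mu,x)$ and $\mathrm{bot}_d(\mu,x)$ be the integrals of $Y$ over the mass $x$ of $\mu|_{D=d}$ with the highest and lowest outcomes, respectively.

**Proposition 3.** *Let Assumptions 1 and 2 hold, with finitely many doses. The identified set for the share of type $(a,b)$ is the range of $p$ over $\Omega$. Among models in which this share is positive, the sharp upper bound on $\mathbb E[Y_i(b)-Y_i(a)\mid D_i(0)=a,D_i(1)=b]$ is*

$$\sup_{\Omega,\ p>0}\frac{\mathrm{top}_b(Q_1,p-m_1)+\mathrm{top}_b(M,m_1)-\mathrm{bot}_a(Q_0,p-m_0)-\mathrm{bot}_a(M,m_0)}{p}.$$

*The sharp lower bound exchanges top and bot and takes the infimum.*

The search involves three numbers, whatever the outcome distribution and the number of doses. Under EMCO with $a=0$, $\Omega$ is the single point $(Q_1(D=b),0,0)$. The bounds then trim the identified untreated distribution, as in Horowitz and Manski (1995), and give the sharp version of RS's linear program.

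## 3 Implications for choice behavior

Return to RS's setting, with $c=0$ and $D_i\in\{0,\dots,\bar D\}$. Let $\underline d$ be the smallest positive dose observed under $Z_i=0$, or $\infty$ if there is none. Let $d^*$ be the smallest $d\in\{1,\dots,\bar D\}$ with $s(d)=0$, which exists because $s(\bar D)=0$. Define

$$T=M|_{\underline d\le D<d^*}+Q_1|_{\underline d<D\le d^*}.$$

This is the part of $P_1$ that could belong either to crossers or to people who are treated regardless of the instrument.

**Proposition 4.** *Let Assumption 1 hold, and place no cap on the intensive margin.*

*(i) If $d^*\le\underline d$, then $\nu_0=Q_0|_{D=0}$ and $\nu_1=Q_1|_{0<D\le d^*}$. Crossers' dose shares, treated means and pooled untreated mean are therefore point identified.*

*(ii) In general, $\tau$ is point identified if and only if $Y$ is constant $T$-almost everywhere.*

*(iii) If $\varepsilon_0=0$, the following are equivalent: (a) every model satisfies EMCO; (b) $d^*\le\underline d$; (c) for all doses $d>1$,*

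$$[P_1(D\ge d)-P_0(D\ge d)]\,P_0(0<D<d)=0.$$

Part (i) can apply when EMCO is rejected. For example, $s(1)=0$ suffices, however much movement there is at higher doses.

Condition (c) is RS's test for compatibility of EMCO with a single-index model (their Proposition 4). Thus, when the EMCO inequalities hold and (c) holds, EMCO need not be assumed. When (c) fails, EMCO cannot be verified, and for a continuous outcome $\tau$ is not point identified by the LATE assumptions alone.

## 4 Instruments with more than two values

Let $Z_i\in\{0,\dots,K\}$, with independence as before and $D_i(0)\le\dots\le D_i(K)$. Choose any model for each adjacent pair $(P_{k-1},P_k)$ and compose these couplings into a Markov chain. Along the chain, doses never fall and equal doses carry equal outcomes, so the chain defines valid potential outcomes. I call this *gluing*.

It follows that Propositions 1–4 remain sharp for each adjacent pair, and that the adjacent effects vary independently. Under EMCO, two-stage least squares with a saturated first stage estimates an average of these effects with identified nonnegative weights. Without EMCO, the sharp bounds on that average are the same averages of the bounds in Proposition 2.

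Distant comparisons are different, because intermediate distributions restrict the paths people can take. Set $c=0$, impose no cap, and define crossers by $D_i(0)=0<D_i(K)$, with share $\pi>0$. By gluing, instrument values outside the pair being compared are irrelevant, so this covers every pair. The untreated law $\nu_0=(P_0-P_K)|_{D=0}$ is identified. Let $\nu_K$ be the crossers' law of $W_i(K)$, and define

$$q_k(t)=P_k(D>t)-P_{k-1}(D>t),\qquad s^*(t)=\inf_{0\le t_1\le\dots\le t_K\le t}\ \sum_{k=1}^Kq_k(t_k).$$

**Proposition 5.** *(i) Suppose $D_i$ has no mass point other than zero. The closure in total variation of the identified set for $\nu_K$ is*

$$\{\nu\le P_K|_{D>0}:\ |\nu|=\pi,\ \ \nu(D>t)\le s^*(t)\text{ for all }t\ge0\}.\tag{7}$$

*The sharp upper bound on $\tau$ is (5), with $H_0^0(y)=\nu_0(Y<y)$ and*

$$H_1^0(y)=\inf_{t\ge0}\{s^*(t)+P_K(Y>y,\ 0<D\le t)\}.$$

*(ii) Suppose $D_i$ is discrete and every adjacent pair satisfies the EMCO inequalities, so that $P_0\le\dots\le P_K$ on $\{D>0\}$. Then the identified set for $\nu_K$ is the one obtained from $P_0$ and $P_K$ alone, and (5) is sharp for that pair.*

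Intermediate values can matter a great deal in case (i). Suppose half the population is untreated under both $P_0$ and $P_1$, with the other doses uniform on $(0,1)$ and $(1,2)$, respectively. Suppose doses are uniform on $(0,2)$ under $P_2$. Using only $P_0$ and $P_2$, condition (3) allows any half of $P_2$ to be the crossers. Using $P_1$ as well gives $s^*(1)\le q_1(0)+q_2(1)=0$, so $\tau$ is point identified.

For general discrete doses, any formula would have to decide the feasibility of arbitrary linear programs.

**Proposition 6.** *If $(D_i,Y_i)$ takes $J$ values, the sharp bounds on $\tau$ are the values of linear programs with $O(KJ^2)$ variables. Conversely, take any rational system $Ax=b$, $x\ge0$, whose solution set is bounded. One can construct in polynomial time distributions $P_0,\dots,P_K$ with five doses, consistent with the LATE assumptions, such that the sharp upper bound on $\tau$ equals one if and only if the system has a solution.*

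## 5 A numerical illustration

The table gives hypothetical data with three doses and a binary outcome.

| $(D,Y)$ | $(0,0)$ | $(0,1)$ | $(1,0)$ | $(1,1)$ | $(2,0)$ | $(2,1)$ |
|---|---|---|---|---|---|---|
| $P_0$ | .40 | .20 | .10 | .10 | .10 | .10 |
| $P_1$ | .20 | .10 | .22 | .18 | .12 | .18 |

With $c=0$, we have $\pi=.3$ and $\varepsilon_0=0$. The data pass the EMCO tests, and the recoded Wald ratio is $.2$.

Since $s(1)=.1$ and $s(2)=0$, crossers account for all of $Q_1|_{D=1}$. Their remaining mass of $.1$ comes from $Q_1|_{D=2}$ and $M|_{D=1}$, with at most $\varepsilon$ from the latter. The sharp bounds are

$$\frac{.06-\min\{\varepsilon,.08\}}{.3}\le\tau\le\frac{.06+\min\{\varepsilon,.02\}}{.3}.$$

The effect is guaranteed to be positive exactly when $\varepsilon<.06$. Under the LATE assumptions alone, its identified set is $[-1/15,4/15]$. Simply trimming the treated outcome distribution gives $[-1/3,2/3]$, which is three times as wide.

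## 6 Conclusion

The effect of any treatment can be studied without ruling out intensive margin responses. A researcher who recodes an ordered treatment can report sharp bounds as a function of how common such responses are, and can check whether EMCO is needed at all. The results concern identification with finitely many instrument values. They do not cover continuous instruments or statistical inference.

## References

Andresen, M. E., and M. Huber (2021). "Instrument-based estimation with binarised treatments: Issues and tests for the exclusion restriction." *Econometrics Journal* 24, 536–558.

Angrist, J. D., and G. W. Imbens (1995). "Two-stage least squares estimation of average causal effects in models with variable treatment intensity." *Journal of the American Statistical Association* 90, 431–442.

Bai, Y., S. Huang, S. Moon, A. Santos, A. M. Shaikh, and E. J. Vytlacil (2024). "Inference for treatment effects conditional on generalized principal strata using instrumental variables." arXiv:2411.05220.

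De Loera, J. A., and S. Onn (2006). "All linear and integer programs are slim 3-way transportation programs." *SIAM Journal on Optimization* 17, 806–821.

Goff, L. (2024). "When does IV identification not restrict outcomes?" arXiv:2406.02835.

Horowitz, J. L., and C. F. Manski (1995). "Identification and robustness with contaminated and corrupted data." *Econometrica* 63, 281–302.

Kaido, H., and K. Ponomarev (2025). "Testing exclusion and shape restrictions in potential outcomes models." arXiv:2512.20851.

Kwon, S., and J. Roth (2024). "Testing mechanisms." arXiv:2404.11739.

Lee, D. S. (2009). "Training, wages, and sample selection: Estimating sharp bounds on treatment effects." *Review of Economic Studies* 76, 1071–1102.

Marshall, J. (2016). "Coarsening bias: How coarse treatment measurement upwardly biases instrumental variable estimates." *Political Analysis* 24, 157–171.

Miranda, R. E. (2026). "On the falsification of instrumental variable models for heterogeneous treatment effects." arXiv:2601.14464.

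Noack, C. (2021). "Sensitivity of LATE estimates to violations of the monotonicity assumption." arXiv:2106.06421.

Nutz, M., F. Stebegg, and X. Tan (2017). "Multiperiod martingale transport." arXiv:1703.10588.

Rose, E. K., and Y. Shem-Tov (2026). "On recoding ordered treatments as binary indicators." *Review of Economics and Statistics* 108, 1718–1728. Proposition numbers refer to arXiv:2111.12258.

Schmeidler, D. (1986). "Integral representation without additivity." *Proceedings of the American Mathematical Society* 97, 255–261.

Semenova, V., G. Khandamiryan, and Y. Korobka (2026). "Efficient estimation of sharp bounds in a class of potential outcomes models." arXiv:2612.38350.

Sion, M. (1958). "On general minimax theorems." *Pacific Journal of Mathematics* 8, 171–176.

Tan, J., J. Blanchet, and V. Syrgkanis (2026). "Partial identification of policy-relevant treatment effects with instrumental variables via optimal transport." arXiv:2604.12263.

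## Appendix A: Proofs

### A.1 Three lemmas

The *rank coupling* of two measures of equal mass matches their dose quantiles and draws the remaining coordinates from their conditional laws given dose. A pair is *strict* if $d<d'$ and a *tie* if $d=d'$.

**Lemma 1.** *Suppose $|\phi|=|\psi|$ and $\phi(D\ge t)\le\psi(D>t)$ for all $t$. Then the rank coupling of $\phi$ and $\psi$ has $d\le d'$, and the doses of its ties have no mass points. With discrete doses it is strict.*

*Proof.* The events $\{d\ge t\}$ and $\{d'>t\}$ are upper intervals of ranks, so the first is almost surely contained in the second. Thus $\{d'\le t\le d\}$ is null for each $t$. Rational $t$ rule out $d'<d$, and any fixed $t$ rules out a mass of ties at $t$. ∎

A tie with different outcomes violates exclusion. The next lemma removes such ties. Let $N$ be the set of $t$ that are not mass points of $D$ under $P_0$ or $P_1$ and that satisfy $P_0(D>t)=P_1(D>t)$.

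**Lemma 2.** *Let $\gamma$ couple $P_0$ and $P_1$ with $d\le d'$.*

*(a) Almost no strict pair has $d\in N$ or $d'\in N$.*

*(b) Let $\eta\le\gamma$ consist of ties whose doses lie outside $N$ and have no mass points. For every $\delta\in(0,1)$, there is $\gamma'\le\delta\gamma|_{d<d'}$ such that the two marginals of $\eta+\gamma'$ have a strict coupling.*

*Proof.* If $t$ is not a mass point, then

$$\gamma(d<t<d')=P_1(D>t)-P_0(D>t).\tag{8}$$

(a) Apply (8) to a countable dense subset of $N$. Almost surely, the open interval $(d,d')$ misses this subset and hence misses $N$. An endpoint of a strict pair that lies in $N$ is therefore isolated in $N$ from one side. There are countably many such points, and none is a mass point.

(b) List the rational intervals $(a_n,b_n)$, $n\ge1$, for which $\gamma(d\le a_n,\,d'\ge b_n)>0$. By (8), they cover $\eta$-almost every dose. Write $\eta=\sum_n\eta_n$, where $\eta_n$ has doses in $(a_n,b_n)$. Set

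$$\gamma_n=\delta2^{-n}\gamma|_{d\le a_n,\,d'\ge b_n},\qquad\gamma'=\sum_n\gamma_n.$$

Take the rank coupling of the two marginals of $\eta_n+\gamma_n$. Let $F^{-1}$ be the dose quantile function of $\eta_n$ on $(0,|\eta_n|)$. It is strictly increasing because there are no mass points.

At rank $u$, the origin dose is at most $a_n$ if $u<|\gamma_n|$, and is $F^{-1}(u-|\gamma_n|)$ if $u>|\gamma_n|$. The destination dose is $F^{-1}(u)$ if $u<|\eta_n|$, and is at least $b_n$ if $u>|\eta_n|$. Since $|\gamma_n|>0$, the pair is strict in every case. Sum over $n$. ∎

Applied to the true model, part (a) gives $Q_0(D\in N)=Q_1(D\in N)=0$.

**Lemma 3.** *Let $\sigma$ be a finite measure on a space $E$. Let $(E_t)$ be measurable sets, totally ordered by inclusion, with capacities $\kappa_t\ge0$. Suppose*

$$\mathcal C=\{\nu\le\sigma:\ |\nu|=\pi,\ \nu(E_t)\le\kappa_t\text{ for all }t\}$$

*is nonempty, and define*

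$$\rho(B)=\min\Big\{\pi,\ \sigma(B),\ \inf_t[\kappa_t+\sigma(B\setminus E_t)]\Big\}.$$

*Then $\nu\le\rho$ for all $\nu\in\mathcal C$. For every measurable real function $g$, some $\nu\in\mathcal C$ has $\nu(g>y)=\rho(g>y)$ for all $y$.*

*Proof.* Add $\emptyset$ and $E$ to the family, with capacities $0$ and $\pi$, so that $\rho$ is a single infimum. The first claim follows from $\nu(B)\le\nu(E_t)+\sigma(B\setminus E_t)$. It implies $\rho(E)=\pi$. Also, $\rho$ is monotone and $\rho(\emptyset)=0$.

If $E_t\subseteq E_u$, comparing indicator functions gives

$$\sigma(B\setminus E_t)+\sigma(B'\setminus E_u)\ge\sigma((B\cap B')\setminus E_t)+\sigma((B\cup B')\setminus E_u).$$

Adding $\kappa_t+\kappa_u$ and taking infima shows that $\rho$ is submodular: $\rho(B)+\rho(B')\ge\rho(B\cap B')+\rho(B\cup B')$.

Schmeidler (1986, Proposition 3), applied to the conjugate of $\rho/\pi$, gives the following for such a $\rho$. For bounded measurable $h\ge0$, the maximum of $\int h\,d\nu$ over finitely additive $\nu$ with $0\le\nu\le\rho$ and $\nu(E)=\rho(E)$ is attained and equals $\int_0^\infty\rho(h>x)\,dx$.

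Take $h=1/(1+\exp(-g))$. The maximizer is dominated by $\sigma$, so it is countably additive. It lies in $\mathcal C$ because $\rho(E_t)\le\kappa_t$. It satisfies $\nu(g>y)=\rho(g>y)$ for almost every $y$. Both sides are right-continuous, since $|\rho(B)-\rho(B')|\le\sigma(B\triangle B')$, so equality holds everywhere. ∎

### A.2 Proof of Proposition 1

*Existence.* By (1), $\varepsilon\ge\varepsilon_0$ is necessary. Conversely, make $M$ the stayers and rank-couple $Q_0$ with $Q_1$. Lemma 1 applies because $s\ge0$. The ties of this rank coupling lie outside $N$, so Lemma 2(b) removes them. The result is a model with $R=0$.

*Necessity.* Crossers are compliers, so $\nu_z\le Q_z+R$. Put $\alpha_z=\nu_z\wedge Q_z$ and $\mu_z=\nu_z-\alpha_z\le R$. This gives (2). Since $\mu_0$ and $\mu_1$ live on disjoint sets, $|\mu_0|+|\mu_1|\le|R|$, and (1) gives (4).

For $t>c$, every crosser ending above $t$ jumps over $t$. By (1),

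$$\nu_1(D>t)\le s(t)-R(D=t)\le s(t)-\mu_1(D=t).$$

This is the first line of (3). The second follows in the same way from crossers starting below $t\le c$.

*Sufficiency.* Given $\Gamma\in\mathcal G$, add four pieces:

1. the measure $\Gamma$;
2. stayers with law $M-\mu_0-\mu_1$;
3. the rank coupling of $\phi_1=Q_0|_{D>c}+\mu_1$ with $\psi_1=Q_1|_{D>c}-\alpha_1$;
4. the rank coupling of $\phi_0=Q_0|_{D\le c}-\alpha_0$ with $\psi_0=Q_1|_{D\le c}+\mu_0$.

We have $|\phi_z|=|\psi_z|$ because $|\nu_z|=\pi$. The sum has marginals $P_0$ and $P_1$. The difference $\psi_z(D>t)-\phi_z(D\ge t)$ equals

$$s(t)-\alpha_1(D>t)-\mu_1(D\ge t)\quad\text{if }z=1,\ t>c,$$

$$s(t)-\alpha_0(D<t)-\mu_0(D\le t)\quad\text{if }z=0,\ t\le c,$$

and is zero otherwise. By (3), Lemma 1 applies. With discrete doses, the sum is a model with crosser law $\Gamma$ and $R=\mu_0+\mu_1$. It satisfies Assumption 2 by (1) and (4).

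With general doses, the ties in pieces 3 and 4 lie outside $N$, because $\psi_1\le Q_1$ and $\phi_0\le Q_0$. Remove them using Lemma 2(b). Piece 2 is untouched, so Assumption 2 holds. The new crosser law has mass $\pi$ and dominates $(1-\delta)\Gamma$. It converges to $\Gamma$ in total variation as $\delta\to0$. ∎

### A.3 Proof of Proposition 2

The marginals $\nu_z$ are dominated by $P_z$, under which $Y$ is integrable. Hence $\tau$ is continuous in total variation on $\mathcal G$, and it suffices to maximize over $\mathcal G$.

First maximize

$$\mathcal L=\int y\,d\nu_1-\int y\,d\nu_0-\lambda(|\mu_0|+|\mu_1|)$$

subject to (2) and (3). These constraints separate across $z$.

View $(\alpha_1,\mu_1)$ as one measure $\tilde\nu_1$ on two copies of $\{D>c\}$. Let $\sigma$ equal $Q_1$ on the first copy and $M$ on the second. For $t>c$, let $E_t$ be $\{D>t\}$ in the first copy together with $\{D\ge t\}$ in the second. These sets are nested, and (3) says $\tilde\nu_1(E_t)\le s(t)$. Let $g_1$ equal $Y$ on the first copy and $Y-\lambda$ on the second.

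In Lemma 3, $\rho(g_1>y)=H_1^\lambda(y)$. The terms $\pi$ and $\sigma(B)$ are redundant, since they are the limits of the remaining term as $t\downarrow c$ and $t\to\infty$.

For $z=0$, use two copies of $\{D\le c\}$ with measures $Q_0$ and $M$, the sets $\{D<t\}$ and $\{D\le t\}$, and $g_0$ equal to $-Y$ and $-Y-\lambda$. Then $\rho(g_0>-y)=H_0^\lambda(y)$. Here $t=c$ gives at most $\pi$, and $t<0$ gives $\sigma(B)$.

Now

$$\mathcal L=\int\big[\tilde\nu_1(g_1>y)+\tilde\nu_0(g_0>-y)-\pi\big]dy,$$

so Lemma 3 shows that its maximum is $\int[H_0^\lambda+H_1^\lambda-\pi]\,dy$. When $\varepsilon=1$, constraint (4) is redundant because $|M|\le1-\varepsilon_0$. Taking $\lambda=0$ proves (ii).

For (i), identify $\alpha_z$ and $\mu_z$ with their densities relative to $Q_z$ and $M$. Conditions (2) and (3) define a convex, weak-star compact set. The function $\mathcal L+\lambda(\varepsilon-\varepsilon_0)$ is affine and continuous in these densities, and also in $\lambda$. Sion's (1958) minimax theorem therefore permits exchanging the maximum with the infimum over $\lambda\ge0$. This gives the formula, and compactness gives attainment in $\mathcal G$. Intermediate values are attained by mixing models. ∎

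### A.4 Proof of Proposition 3

In this proof, $\nu_0$ and $\nu_1$ denote the laws for type $(a,b)$, each of mass $p$.

*Necessity.* Split $\nu_z=\alpha_z+\mu_z$ as in A.2, and put $m_z=|\mu_z|$. Then $m_0\le R(D=a)$, $m_1\le R(D=b)$ and $|R|\le e$. Together with (1), these imply all the constraints except the lower bound in (6).

Compliers starting at $a$ end strictly between $a$ and $b$, end at $b$, or jump over $b$. Therefore

$$Q_0(D=a)+m_0\le(Q_1+R)(a<D<b)+p+s(b)-m_1.$$

Since $R(a<D<b)\le\min\{M(a<D<b),\,e-m_0-m_1\}$, the lower bound follows.

*Sufficiency.* Take a point of $\Omega$. Choose any $\alpha_z\le Q_z$ and $\mu_z\le M$ with masses $p-m_z$ and $m_z$, located at dose $a$ for $z=0$ and at dose $b$ for $z=1$. Couple $\alpha_0+\mu_0$ with $\alpha_1+\mu_1$, and make $M-\mu_0-\mu_1$ the stayers.

Rank-couple the remainders $\phi=Q_0-\alpha_0+\mu_1$ and $\psi=Q_1-\alpha_1+\mu_0$. The difference $\psi(D>t)-\phi(D\ge t)$ is $s(a)-m_0$ at $a$, $s(t)-p$ on $(a,b)$, $s(b)-m_1$ at $b$, and $s(t)$ elsewhere. By Lemma 1, this gives a model with $R=\mu_0+\mu_1$.

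The rank coupling may create an extra mass $x$ of type $(a,b)$. Call a person a *partner* if their type $(a',b')$ has $a'<b$, $b'>a$, $a'\ne a$ and $b'\ne b$. Exchanging destinations between type $(a,b)$ and a partner creates two compliers, neither of type $(a,b)$.

The compliers who are partners are those who end in $(a,b)$ or jump over $b$, excluding those who start at $a$. Their mass is

$$Q_1(a<D<b)+s(b)-m_1-\big[Q_0(D=a)+m_0-p-x\big]=x+p-\ell-m_0-m_1.$$

Stayers with doses in $(a,b)$ are also partners. Using them raises $|R|$ one for one, so a mass $\min\{M(a<D<b),\,e-m_0-m_1\}$ of them is available. By (6), the available partners have total mass at least $x$, and the extra mass can be removed.

Thus every such choice of $\alpha_z$ and $\mu_z$ is attained. Choosing the highest or lowest outcomes at the given masses yields the bounds. ∎

### A.5 Proof of Proposition 4

Since $0\le s(0)=-Q_1(D=0)$, we have $s(0)=0$ and $Q_0(D=0)=\pi$. Conditions (2) and (3) then give $\nu_0=Q_0|_{D=0}$. Also,

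$$s(t)=\pi-Q_1(0<D\le t)\quad\text{for }0<t\le\underline d.\tag{9}$$

(i) Condition (3) at $d^*$ gives $\alpha_1(D>d^*)=\mu_1(D\ge d^*)=0$. Since $M$ has no mass at doses in $(0,d^*)$, it follows that $\nu_1\le Q_1|_{0<D\le d^*}$. By (9), both sides have mass $\pi$.

(ii) If $d^*\le\underline d$, then $T=0$ and (i) applies. Suppose $\underline d<d^*$. For a set $B$ of outcomes, let $\rho(B)$ be the upper bound on $\nu_1(Y\in B)$ given by Lemma 3, applied as in A.3. The identified interval has width

$$\frac1\pi\int\big[\rho((y,\infty))+\rho((-\infty,y])-\pi\big]dy.$$

In the infimum defining $\rho$, (9) shows that $t<\underline d$ does no better than $\underline d$. Likewise, $t>d^*$ does no better than $d^*$, and a noninteger $t>1$ does no better than its integer part. Put $T_t=M|_{\underline d\le D<t}+Q_1|_{\underline d<D\le t}$. Then

$$\rho(B)=Q_1(Y\in B,\ 0<D\le\underline d)+r(B),\qquad r(B)=\min_{t\in\{\underline d,\dots,d^*\}}\{s(t)+T_t(Y\in B)\}.$$

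By (9), the integrand, which is nonnegative, equals $r(B)+r(B^c)-s(\underline d)$ with $B=(y,\infty)$. If $B$ or $B^c$ is $T$-null, choosing $d^*$ for that set and $\underline d$ for the other shows that the integrand is zero.

Suppose neither is null. By symmetry, let the minimizers for $B$ and $B^c$ be $t\le u$. If $t>\underline d$, then

$$r(B)+r(B^c)\ge s(t)+|T_t|=s(\underline d)+P_0(\underline d\le D<t)>s(\underline d).$$

If $t=\underline d$, then $r(B)=s(\underline d)$. Moreover $r(B^c)>0$, because either $s(u)>0$ or $T_u=T$. In both cases the integrand is positive. Hence the width is zero exactly when $Y$ is $T$-almost everywhere constant.

(iii) If $\varepsilon_0=0$, then $s(d)=Q_1(D>d)$ for $d\ge1$. The first factor in (c) is therefore positive exactly when $d\le d^*$, so (b) and (c) are equivalent.

Under (b), equation (1) gives $R(D=d)\le\min\{M(D=d),s(d)\}=0$ for every $d$, which proves (a). If (b) fails, a model with $R=0$ has stayers at $\underline d$ and crossers ending at $d^*>\underline d$. Exchanging destinations between small equal masses of the two groups creates intensive margin compliers. ∎

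### A.6 Proof of Proposition 5

Call people with $D_i(0)=0$ *blue* and the others *red*.

**Part (i).** *Necessity.* Fix $0=t_0\le t_1\le\dots\le t_K\le t$. For a blue person with $D_i(K)>t$, let $k$ be the first index with $D_i(k)>t_k$. Then $D_i(k-1)\le t_k<D_i(k)$, an event of probability $q_k(t_k)$. A union bound gives $\nu_K(D>t)\le s^*(t)$.

For sufficiency, fix $\nu$ in (7).

*Step 1: doses.* Work on $t\ge0$. Let $G_k(t)=P_k(D>t)$. Define $s_k$ like $s^*$, using only the first $k$ steps, with $s_0=0$. Each $s_k$ is nonincreasing, and $s_k\le s_{k-1}+q_k$. Set

$$h_K(t)=\nu(D>t),\qquad h_{k-1}(t)=\sup_{u\ge t}\,[h_k(u)-q_k(u)].$$

I claim that $h_k$ and $G_k-h_k$ are nonnegative and nonincreasing, and that $h_k\le s_k$. This holds at $K$. Suppose it holds at $k$.

The function $h_{k-1}$ is nonincreasing. It is nonnegative because the bracket tends to zero. The bracket is at most $s_{k-1}(u)\le s_{k-1}(t)$, so $h_{k-1}\le s_{k-1}$.

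The bracket also equals $G_{k-1}-(G_k-h_k)$. Its value at any $u\in[t,t']$ therefore exceeds its value at $t'$ by at most $G_{k-1}(t)-G_{k-1}(t')$. Hence

$$h_{k-1}(t)-h_{k-1}(t')\le G_{k-1}(t)-G_{k-1}(t').$$

So $G_{k-1}-h_{k-1}$ is nonincreasing. It tends to zero and is thus nonnegative, which proves the claim.

In particular, $h_0=0$. The recursion also gives $0\le h_k-h_{k-1}\le q_k$. The upper inequalities are equalities at zero, because $h_K(0)=\pi=\sum_kq_k(0)$.

Thus $h_k$ and $G_k-h_k$ are continuous dose survival functions for a blue group of mass $1-G_0(0)$ and a red group of mass $G_0(0)$. Both are nondecreasing in $k$. Matching ranks within each color gives nondecreasing dose paths with the required marginals.

*Step 2: outcomes.* Draw outcomes at $K$, given color and dose, so that blue has law $\nu+P_K|_{D=0}$ and red has the rest of $P_K$. Then work backward.

Let $N_k=\{t>0:q_k(t)=0\}$. Lemma 2(a) and monotonicity, applied to the true model, give

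$$S_k\equiv P_k|_{D\in N_k\cup\{0\}}\le P_{k-1}.$$

Lemma 2(a) concerns only doses, so it also applies to the constructed paths. A person with $D_i(k)\in N_k\cup\{0\}$ therefore has $D_i(k-1)=D_i(k)$. For these people, set $W_i(k-1)=W_i(k)$. The doses of the others at $k-1$ have the dose marginal of $P_{k-1}-S_k$. Draw their outcomes from this measure, conditional on dose.

Now $W_i(k-1)$ has law $P_{k-1}$. Ties with different outcomes occur only at positive doses outside $N_k$.

*Step 3: exclusion.* Treat color as an extra coordinate of origins and destinations. At each step, apply Lemma 2(b) with $\delta<1/2$ separately to the blue and the red ties with different outcomes. This preserves the joint law of color, dose and outcome at both ends of the step.

A new pair can have mismatched colors only if one of its ends came from one of the two measures $\gamma'$. Such pairs have mass at most $4\delta$. Glue the repaired couplings. The result satisfies the LATE assumptions, and the color at $K$ differs from the color at $0$ with probability at most $4K\delta$. Its $\nu_K$ therefore converges to $\nu$ in total variation as $\delta\to0$.

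Finally, Lemma 3 with $E_t=\{D>t\}$ and $\kappa_t=s^*(t)$ gives the formula, since $s^*(0)=\pi$ and $s^*(t)\to0$ as $t\to\infty$.

**Part (ii).** Compute $M$, $Q_0$ and $Q_1$ from the pair $(P_0,P_K)$. Then $Q_1=(P_K-P_0)|_{D>0}$, and $M=P_0$ on $\{D>0\}$. Take any treated crosser law $\alpha_1+\mu_1$ permitted by Proposition 1. Piece 3 of A.2 is a strict coupling $\chi$ of $\mu_1$ and $Q_1-\alpha_1$.

Write $(P_k-P_0)|_{D>0}=f_kQ_1$, with densities $0=f_0\le\dots\le f_K=1$. Let red people with law $P_0|_{D>0}-\mu_1$ never move. For the other red people, draw $(w,w')$ from $\chi$, and let them jump from $w$ to $w'$ at a random step with distribution function $k\mapsto f_k(w')$.

Let $\mu^k$ be the origin law of those who have jumped by step $k$. The red law at step $k$ is

$$P_k|_{D>0}-(f_k\alpha_1+\mu^k).$$

The measure in parentheses increases from $0$ to $\alpha_1+\mu_1$. Because red mass is constant, its increment at step $k$ has the same mass as $(P_{k-1}-P_k)|_{D=0}$. Move those blue people into the increment, and keep them there. This reproduces every $P_k$ and gives $\nu_K=\alpha_1+\mu_1$. ∎

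### A.7 Proof of Proposition 6

For the linear program, use one variable for each step, each color, and each pair of support points that is strict or identical. Require that the two colors sum to a coupling of $P_{k-1}$ and $P_k$, that each color's destination law equal its next origin law, and that blue start from $P_0|_{D=0}$. Every model gives a solution, and gluing within colors turns every solution into a model. The parameter $\tau$ is affine in blue's final law.

For the converse, De Loera and Onn (2006, Theorem 1.1) show the following. From a rational polytope $\{x\ge0:Ax=b\}$, one can compute in polynomial time line sums for a three-way array, such that a coordinate projection maps the nonnegative arrays with those sums bijectively onto the polytope.

It thus suffices to encode this problem. There are $n$ entries $x_j\ge0$. Entry $j$ lies on lines $L_1(j)$, $L_2(j)$ and $L_3(j)$, one in each direction, and each line $L$ must sum to $u_L$. We may assume that the $u_L$ are nonnegative and have the same positive total in each direction, since otherwise the question is trivial. Scale this total to one, so that $x_j\le1$ in any solution.

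*Construction.* Measure probability in units of $1/(4n)$, and write cells as (dose, outcome). At dose 3, use a separate outcome value for each line and one extra value $*$. Let $P_0$ put $2n$ units at $(0,0)$, which are blue, and $2n$ units at $(1,1)$, which are red. Each instruction below defines the next distribution $P_k$.

First move $2n$ units from $(0,0)$ to $(1,0)$. Then, for each $j$ in turn:

1. Move one unit from $(1,0)$ to $(2,1)$.
2. Move one unit from $(1,1)$ to $(2,2)$.
3. Remove one unit from each of $(1,0)$ and $(1,1)$, and add one to each of $(2,3)$ and $(3,L_3(j))$.
4. Move the unit at $(2,1)$ to $(3,L_1(j))$.
5. Move the unit at $(2,2)$ to $(3,L_2(j))$.
6. Move the unit at $(2,3)$ to $(3,*)$.

Finally, empty the dose-3 cells one at a time. From $(3,L)$, send $v_L$ units to $(4,1)$ and the rest to $(4,0)$. Here $v_L=u_L$ for lines in the first two directions, $v_L=\#L-u_L$ for lines in the third, and $v_*=n-1$. These numbers sum to $2n$.

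Every instruction can be carried out by raising doses, so the data are consistent with the LATE assumptions.

*Analysis.* Every instruction other than 3 changes $\Pr(D>t)$ only between two adjacent doses. People can then move only from the lower dose to the higher one, so in every model they move between exactly the cells named.

Blue people start with outcome $0$. Hence $\tau\le1$, with equality exactly when all of them end at $(4,1)$. This is attainable if and only if each cell $(3,L)$ can be given exactly $v_L$ blue units.

Consider instruction 3 for entry $j$. Beforehand, $(2,1)$ is blue and $(2,2)$ is red. Nobody arrives at dose 1 or leaves dose 3. Let $r_1$ and $r_2$ be the masses leaving $(2,1)$ and $(2,2)$. They must go to $(3,L_3(j))$, so $r_1+r_2\le1$. If $x_j$ and $x_j'$ are the blue masses in $(2,1)$ and $(2,2)$ afterward, then

$$x_j'\le r_2\le1-r_1\le x_j.\tag{10}$$

Suppose $\tau=1$. The $x_j$ have the required line sums in the first direction, and the $x_j'$ have them in the second. Both therefore total one, so (10) holds with equality for every $j$. Then $r_1+r_2=1$, and instruction 3 sends exactly $1-x_j$ blue units to $(3,L_3(j))$. By the choice of $v_L$, the $x_j$ have the required sums in the third direction too.

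Conversely, let $x$ be a solution. In instruction 3, send $1-x_j$ units from $(2,1)$ and $x_j$ units from $(2,2)$ to $(3,L_3(j))$. Refill $(2,1)$ with red people and $(2,2)$ with blue people from dose 1, and send the other movers to $(2,3)$. The blue masses in $(2,1)$, $(2,2)$ and $(2,3)$ are then $x_j$, $x_j$ and $1-x_j$, and $1-x_j$ blue units reach $(3,L_3(j))$. Every dose-3 cell ends up with $v_L$ blue units, so $\tau=1$ is attained. ∎
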